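\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=.9in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\ms}{m^{\star}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title{\textbf{SUMAC}: Non-Adaptive Group Testing with\\ the Optimal Number of Tests and Fast Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In non-adaptive group testing, $K$ defective items among $n$ must be found from pooled tests that are fixed in advance. The SAFFRON scheme of Lee, Pedarsani and Ramchandran finds all but an $\eps$-fraction of them in time $O(K\log n)$ from $6C(\eps)K\log_2n$ tests, where $C(\eps)\to\infty$ as $\eps\to0$. We show that for any noise channel of capacity $\sC$, the optimal number $(1+o(1))K\ln(n/K)/\sC$ of tests suffices for recovery with $o(K)$ errors in time $O(K\log(n/K))$.

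For exact recovery with $K=n^{\theta+o(1)}$, we determine the sharp threshold $\ms$ over \emph{all} non-adaptive designs, for every $\theta\in(0,1)$ and every channel. Under noise, it was previously known only for particular random designs. We then give a scheme with $(1+\eps)\ms$ tests which, after polynomial-time preprocessing of the design, decodes in time $O(K\log n)$ without noise and $O(K^{1+\eps})$ with noise. Finally, we achieve exact recovery under noise with $O(K\log n)$ tests and $O(K\log n)$ time.
\end{abstract}

\section{Introduction}
A group test is applied to a pool of items and reveals, possibly with error, whether the pool contains a defective item. Given $n$ items of which $K$ are defective, one wants to find the defective ones with few tests and little computation. The problem goes back to Dorfman's work on blood screening \cite{dorfman}; see \cite{survey} for its theory and applications. We consider the non-adaptive version, in which all pools are chosen before any outcome is seen.

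SAFFRON \cite{saffron} recovers a $(1-\eps)$-fraction of the defective items in time $O(K\log n)$. It uses $6C(\eps)K\log_2n$ tests, which is about $68K\log_2n$ for $\eps=10^{-6}$. Later fast schemes have smaller constants and stronger guarantees. However, the schemes known to attain the information-theoretic constant have decoders that examine all $n$ items. We show that the optimal constant is compatible with fast decoding.

\subsection{Our Contributions}
We allow any memoryless noise with finitely many outputs. In (ii)--(iv), $K=n^{\theta+o(1)}$ for an arbitrary $\theta\in(0,1)$, and $\ms$ is the explicit quantity in \eqref{eq:mstar}.
\begin{enumerate}[(i)]
\item Whenever $K\to\infty$ and $K=o(n)$, recovery with $o(K)$ errors is possible at channel capacity, in time linear in the number of tests. Without noise, $(1+o(1))K\log_2n$ tests recover a $(1-o(1))$-fraction of the defective items with no false detection (Theorem~\ref{thm:partial}).
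\item Our scheme SUMAC (Spread bUndles with Masking And Coupling) recovers the defective set exactly from $(1+\eps)\ms$ tests. Its decoding time is $O(K\log n)$ without noise and $O(K^{1+\eps})$ with noise. It uses precomputed tables of polynomial size (Theorem~\ref{thm:exact}).
\item Under noise, exact recovery is possible with $O(K\log n)$ tests and $O(K\log n)$ time. These large tables are not needed for this (Theorem~\ref{thm:robust}).
\item With $(1-\eps)\ms$ tests, every non-adaptive design and every decoder fail to recover the defective set exactly, with probability tending to one (Theorem~\ref{thm:converse}).
\end{enumerate}

\subsection{Related Works}
We begin with the number of tests. Scarlett and Cevher \cite{sc} found the threshold for partial recovery under symmetric noise. Coja-Oghlan, Gebhard, Hahn-Klimroth and Loick \cite{opt} found the threshold for noiseless exact recovery over all designs, and attained it in time polynomial in $n$ by spatial coupling. For noisy tests with binary outputs, Coja-Oghlan et al.\ \cite{spex} gave polynomial-time algorithms for partial recovery at capacity and for exact recovery. Our $\ms$ is their exact-recovery bound written in terms of Chernoff exponents, so for binary outputs its achievability in polynomial time is due to them. They proved a matching lower bound for the constant column design and left arbitrary designs open. Independently, Chen and Scarlett \cite{chen} found the thresholds of two random designs under symmetric noise. Contribution (iv) settles the case of arbitrary designs.

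We next turn to fast decoding. Early schemes include GROTESQUE \cite{grotesque}, SAFFRON and bit-mixing coding \cite{bmc}. Without noise, Price and Scarlett \cite{ps} and Cheraghchi and Nakos \cite{cn} obtained exact recovery with $O(K\log n)$ tests and time. Wang, Gabrys and Guruswami \cite{wgg} lowered the number of tests to $(1+\eps)K\ln n/\ln^22$. For $\theta<1/2$ they also reached $(1+\eps)K\ln(n/K)/\ln^22$ tests, in time $O(K^2\log n)$. They asked how much further the constant can be reduced. Contribution (ii) reduces it to the optimum when preprocessing is allowed.

With noise, Price, Scarlett and Tan \cite{pst} and Li and Mazumdar \cite{lm} use $O(\eps^{-1}K\log n)$ tests and time about $K^{1+\eps}$. The Gacha scheme of Guruswami and Wang \cite{gacha} uses $O(K\log n)$ tests and time $K\,\mathrm{polylog}\,n$, but with this many tests it guarantees exact recovery only for $\log K\le(\log n)^{1-\Omega(1)}$. Achieving $O(K\log n)$ tests and time under symmetric noise is stated as an open problem in \cite{lm}. Contribution (iii) solves it.

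\subsection{Paper Organization}
Section~\ref{sec:problem} sets up the model, and Section~\ref{sec:scheme} describes SUMAC. Section~\ref{sec:main} proves (ii) and (i). Section~\ref{sec:robust} proves (iii), and Section~\ref{sec:converse} proves (iv).

\section{Group Testing Problem and Overview of the Main Results}\label{sec:problem}
The defective set $S$ is a uniformly random $K$-subset of $[n]$, and $K$ is known. There are $m$ tests, whose outcomes lie in a finite set $\cY$. Given $S$ and the design, the outcomes are independent. An outcome has law $W_1$ if the test meets $S$ and law $W_0$ otherwise. The channel $W=(W_0,W_1)$ is fixed and known, $W_0\ne W_1$, and each $y\in\cY$ is possible under at least one of the two laws. In the noiseless case, $W_x$ is the point mass at $x$. We write w.h.p.\ for ``with probability $1-o(1)$''.

Let $D$ denote relative entropy in nats. For $p\in[0,1]$, put
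\[
Q_p=pW_0+(1-p)W_1,\qquad I(p)=pD(W_0\|Q_p)+(1-p)D(W_1\|Q_p).
\]
The capacity is $\sC=\max_pI(p)$. For $s\in[0,1]$ and $p\in(0,1)$, put
\begin{gather*}
B(s)=\sum_{y:\,W_0(y)W_1(y)>0}W_1(y)^sW_0(y)^{1-s},\qquad \psi(p,s)=-\ln\bigl(1-p+pB(s)\bigr),\\
a(s)=1-s+s\theta,\qquad \phi(p)=\max_{0\le s\le1}\frac{\psi(p,s)}{a(s)},\qquad J(p)=\phi(p)\ln\frac1p .
\end{gather*}
By H\"older's inequality, $B\le1$ on $[0,1]$ and $B<1$ on $(0,1)$. Hence $0<J(p)\le\theta^{-1}\ln p\,\ln(1-p)$, and $J$ extends continuously by $J(0)=J(1)=0$. Define
\begin{equation}\label{eq:mstar}
\ms=\frac{K\ln n}{\Gamma},\qquad \Gamma=\max_{0\le p\le1}\ \min\left\{\frac{I(p)}{1-\theta},\,J(p)\right\}.
\end{equation}
Here $p$ plays the role of the probability that a test contains no defective item. The first term asks that the tests carry enough information about $S$. The second asks that every item can be classified once the status of all other items is known. Without noise, $B=0$, the maximum is at $p=1/2$, and
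\[
\ms=\max\left\{\frac{1-\theta}{\ln2},\frac{\theta}{\ln^22}\right\}K\ln n .
\]

Our results on the optimal number of tests can be summarized as follows.
\begin{theorem}[informal]
Up to factors $1\pm\eps$, partial recovery takes $K\ln(n/K)/\sC$ non-adaptive tests and exact recovery takes $\ms$. Both are attained with decoding time $O(K\log n)$, except that noisy exact recovery at the threshold takes time $O(K^{1+\eps})$.
\end{theorem}

\begin{remark}\label{rem:model}
Decoding time is measured on a RAM with $O(\log n)$-bit words. As in \cite{saffron}, the decoder can read the random choices that define the design. It can also read lookup tables, which are computed from the design before any test is performed. Their size and construction time are $n^{o(1)}$ in Theorem~\ref{thm:partial}, $Kn^{o(1)}$ in Theorem~\ref{thm:robust}, and $n^{O(1)}$ in Theorem~\ref{thm:exact}. In the last case the exponent depends on $\eps,\theta,W$ and is large. All our results are asymptotic.
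\end{remark}

\section{The SUMAC Scheme: Main Idea}\label{sec:scheme}
We follow the plan of \cite{opt,spex}: a spatially coupled design is decoded layer by layer, and the few remaining errors are then corrected iteratively. Those decoders compute a score for every item. Our new ingredient is to partition the items into slightly more than $K$ \emph{bundles}, and to confine each bundle to $O(\log n)$ tests. A single table lookup then scores a whole bundle. We will see that this confinement costs an arbitrarily small amount in the error exponents.

\subsection{Bundles and Windows}
The design has real constants $p\in(0,1)$ and $\gamma>0$, integer constants $w,L,c$, and a degree $\Delta=\Theta(\log n)$ divisible by $w$. Put $d=\ln(1/p)$.

Split the items as evenly as possible into $G=L\lceil Kn^\gamma/L\rceil$ bundles, and split the bundles equally into \emph{layers} $1,\dots,L$. A bundle is \emph{occupied} if it contains a defective item. The tests form $L+w-1$ \emph{compartments}, each with $\Delta/w$ \emph{rows}. Each row has $b=\lceil wK/(Ld)\rceil$ tests, indexed by $\mathbb Z_b$. Thus the number of tests is
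\begin{equation}\label{eq:count}
(1+o(1))\Bigl(1+\frac{w-1}{L}\Bigr)\frac{\Delta K}{d}.
\end{equation}

A bundle $g$ of layer $\ell$ uses the $\Delta$ rows of compartments $\ell,\dots,\ell+w-1$. In each such row $t$, it draws a uniform shift $h_t(g)\in\mathbb Z_b$. Its \emph{window} in that row consists of the tests $h_t(g)+1,\dots,h_t(g)+c$. Each item $i\in g$ draws a uniform offset $u_t(i)\in[c]$ and joins test $h_t(g)+u_t(i)$. All draws are independent. Two distinct bundles are \emph{adjacent} if their windows intersect in some row.

\subsection{Resolving a Bundle}
Let $M$ be a set of items believed to be defective. The \emph{view} of $g$ under the mask $M$ is the string of the $c\Delta$ outcomes in its windows, with the symbol $*$ in place of each test that contains an item of $M\setminus g$. The \emph{reading} of $i\in g$ in row $t$ is the entry of the view at the test that $i$ joins.

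A \emph{rule} assigns a score to each reading, with score $0$ for $*$. It accepts the items whose total score reaches a threshold. Put $r_0=\lceil2/\gamma\rceil$. For each bundle and each possible view, we tabulate the set of accepted items, replacing it by $\emptyset$ if it has more than $r_0$ elements. There are $(|\cY|+1)^{c\Delta}=n^{O(1)}$ views, so this takes polynomial time. To \emph{resolve} a bundle is to look up its view and take the entry as its estimate.

\subsection{The Decoder}
The decoder receives a list $\cL$ of bundles that includes all occupied ones. Bundles outside $\cL$ keep the estimate $\emptyset$ throughout. There are two further constants $\delta,A>0$.

\step{Phase 1.} For $\ell=1,\dots,L$, resolve the listed bundles of layer $\ell$, using the estimates of the earlier layers as the mask. In compartment $\ell+j-1$, a reading $y\in\cY$ has score
\begin{equation}\label{eq:score}
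\ln\frac{W_1(y)}{Q_q(y)},\qquad q=p^{\min\{j,\,L-\ell+1\}/w}.
\end{equation}
The threshold is $(1-\theta+\delta)\ln n$.

\step{Phase 2.} For $\lceil\log_2n\rceil$ rounds, resolve all listed bundles simultaneously, using all current estimates as the mask. Now a reading $y\in\cY$ has score $\ln(W_1(y)/W_0(y))$, truncated to $[-A,A]$. The threshold is $\ln(n/K)$. The output is the union of the final estimates.

\subsection{Example}
Take noiseless tests and $p=1/2$. In Phase 1, a negative reading has score $-\infty$ and eliminates the item. Away from the last layers, an unmasked positive reading in the item's $j$th compartment scores $-\ln(1-2^{-j/w})$. This is large for small $j$, where few undecoded items could explain the test. In Phase 2, an item is accepted if its unmasked positive readings outnumber its negative ones by at least $\ln(n/K)/A$.

\section{Main Results}\label{sec:main}
\begin{theorem}\label{thm:exact}
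Fix $W$ and $\theta,\eps\in(0,1)$, and let $K=n^{\theta+o(1)}$. With at most $(1+\eps)\ms$ tests and $n^{O(1)}$ preprocessing, SUMAC recovers $S$ exactly w.h.p. The decoding time is $O(K^{1+\eps})$ for every channel, and $O(K\log n)$ for noiseless tests.
\end{theorem}

\begin{proof}
\step{Step 1: parameters.} Let $p\in(0,1)$ attain the maximum in \eqref{eq:mstar}. Put $\kappa=(1+\eps/3)d/\Gamma$ and $\Delta=w\lceil\kappa\ln n/w\rceil$. Since $J(p)\ge\Gamma$, continuity gives an $s\in(0,1)$ with
\begin{equation}\label{eq:local}
\kappa\,\psi(p,s)>a(s).
\end{equation}
Let $\mu_w=\frac1w\sum_{j=1}^wp^{1-j/w}D(W_1\|Q_{p^{j/w}})$. From $I'(q)=D(W_0\|Q_q)-D(W_1\|Q_q)$ we get $(I(q)/q)'=-D(W_1\|Q_q)/q^2$. By Fatou's lemma and the substitution $q=p^x$,
\[
\liminf_{w\to\infty}\mu_w\ge\int_0^1p^{1-x}D(W_1\|Q_{p^x})\,\mathrm dx=\frac pd\int_p^1\frac{D(W_1\|Q_q)}{q^2}\,\mathrm dq=\frac{I(p)}d .
\]
Since $I(p)\ge(1-\theta)\Gamma$, we can fix $w$ and $\delta>0$ with $\kappa\mu_w>1-\theta+2\delta$.

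Step 3 will supply a constant $\eta>0$ that depends only on the quantities fixed so far. Choose $L$ so that \eqref{eq:count} is at most $(1+\eps/2)\ms$ for large $n$. Then choose
\[
0<\gamma<\min\{\eta/(2L),\ 1-\theta,\ \eps\theta,\ \eps/(24\Gamma)\}.
\]
Finally choose $A$, and after it $c$, sufficiently large.

\step{Step 2: the defective set.} A bundle contains at most $2n^{-\gamma}$ defective items on average. So some bundle contains more than $r_0$ of them with probability at most $G(2n^{-\gamma})^{r_0}=o(1)$. The expected number of defective pairs sharing a bundle is $o(K)$. Hence w.h.p.\ each layer has $(1+o(1))K/L$ defective items and $(1+o(1))K/L$ occupied bundles. Fix an $S$ with these properties. Different rows are now independent.

A bundle with $r\ge1$ defective items puts one of them in a given test of one of its rows with probability between $1/b$ and $r/b$. Consequently, for a fixed bundle $g$, a given test avoids the defective items outside $g$ of a given layer using that row with probability
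\begin{equation}\label{eq:avoid}
e^{-K/(Lb)}+o(1)=p^{1/w}+o(1).
\end{equation}
These events are independent for different layers.

\step{Step 3: Phase 1.} First give each bundle of layer $\ell$ its ideal view, in which the mask is the true set of defective items in earlier layers. Compartment $\ell+j-1$ is used by at most $w-j$ earlier layers, and by exactly $\min\{j,L-\ell+1\}$ of the layers $\ell,\dots,L$.

By \eqref{eq:avoid}, a reading of a defective item in this compartment is unmasked with probability at least $p^{1-j/w}-o(1)$, and then has law $W_1$. The function $q\mapsto D(W_1\|Q_q)$ is nonnegative, convex and zero at $0$, so it is nondecreasing. The expected total score is therefore at least $(\kappa\mu_w-o(1))\ln n\ge(1-\theta+2\delta)\ln n$. On the support of $W_1$, the scores \eqref{eq:score} are bounded in terms of $W,p,w$. By Hoeffding's inequality the item is rejected with probability at most $n^{-4\eta}$, where $\eta\in(0,\delta/8]$ does not depend on $L,\gamma,A,c$.

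Now take a non-defective item. In each row, it shares its offset with a defective item of its own bundle with probability at most $r_0/c$. If it does not, an unmasked reading has law $Q_{q+o(1)}$, with $q$ as in \eqref{eq:score}. Its score $\sigma$ in this row always satisfies $e^\sigma\le1/(1-p^{1/w})$. Thus
\[
\E e^{\sigma}\le1+\frac{r_0}{c(1-p^{1/w})}+o(1).
\]
For large $c$, the product over the $\Delta$ rows is at most $n^{\delta/2}$. By Markov's inequality the item is accepted with probability at most $n^{-(1-\theta)-\delta/2}$. Summing over all items, w.h.p.\ at most $Kn^{-3\eta}$ bundles are resolved wrongly from their ideal views.

A bundle has $O(\Delta Gc/b)=O(n^\gamma\log n)$ adjacent bundles on average. By Chernoff's bound, w.h.p.\ every bundle has fewer than $n^{2\gamma}$. In the actual run, a bundle receives its ideal view unless it is adjacent to a wrongly estimated bundle of an earlier layer. So the number $e_\ell$ of wrong bundles in the first $\ell$ layers satisfies $e_\ell\le Kn^{-3\eta}+n^{2\gamma}e_{\ell-1}$. This gives
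\begin{equation}\label{eq:phase1}
e_L\le LKn^{-3\eta+2\gamma L}\le Kn^{-\eta}/2 .
\end{equation}

\step{Step 4: the rule of Phase 2 is stable.} The ideal view now has mask $S$. By \eqref{eq:avoid}, each reading is unmasked with probability at least $p-o(1)$. An unmasked reading of a defective item has law $W_1$. For a non-defective item it has law $W_0$, unless the item shares its offset with a defective item of its bundle.

Let $\sigma$ be the score of Phase 2. As $A\to\infty$, both $\E_{W_1}e^{-(1-s)\sigma}$ and $\E_{W_0}e^{s\sigma}$ tend to $B(s)$. Thus, in one row, $\E e^{-(1-s)\sigma}$ for a defective item and $\E e^{s\sigma}$ for a non-defective item are both at most
\[
e^{-\psi(p,s)}+o_A(1)+e^Ar_0/c+o(1),
\]
where $o_A(1)\to0$ as $A\to\infty$. By \eqref{eq:local}, we can choose $A$ and then $c$ so that the product over the rows is at most $n^{-a(s)-\xi}$, for some constant $\xi>0$. Put $R=\sqrt{\ln n}$. Markov's inequality gives
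\begin{align*}
\Pr\bigl(\text{score of }i\le\ln(n/K)+2AR\bigr)&\le(n/K)^{1-s}n^{-a(s)-\xi+o(1)}=n^{-\theta-\xi+o(1)}&&(i\in S),\\
\Pr\bigl(\text{score of }i\ge\ln(n/K)-2AR\bigr)&\le(n/K)^{-s}n^{-a(s)-\xi+o(1)}=n^{-1-\xi+o(1)}&&(i\notin S).
\end{align*}
W.h.p.\ none of these events occurs. Then every bundle is resolved correctly from any view that differs from its ideal view in at most $R$ rows.

\step{Step 5: convergence.} Given a set $U$ of bundles, call a member \emph{crowded} if its window meets that of another member in more than $R$ rows. We claim that w.h.p.\ every $U$ with $1\le|U|\le Kn^{-\eta}$ has fewer than $|U|/3$ crowded members.

Order $U$, and call a window a \emph{hit} if it meets the window of an earlier member. In any row, the windows that are not hits are pairwise disjoint, so a hit meets at most two of them. Hence the number of windows meeting another is at most three times the number of hits. A violating set of size $u$ therefore has at least $Ru/9$ hits among its $u\Delta$ windows. Given the previously exposed windows, each window is a hit with probability at most $2cu/b\le n^{-\eta/2}$. So the claim fails with probability at most $\sum_{u\ge1}(n2^\Delta n^{-\eta R/18})^u=o(1)$.

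Let $E_k$ be the set of wrong bundles after $k$ rounds of Phase 2. By Step 4, each $g\in E_{k+1}$ meets windows of $E_k\setminus\{g\}$ in more than $R$ rows. In particular, $E_{k+1}$ is empty if $E_k$ is. Suppose that $0<|E_k|\le Kn^{-\eta}/2$ and $|E_{k+1}|\ge|E_k|/2$. Then the union of $E_k$ with $\lceil|E_k|/2\rceil$ members of $E_{k+1}$ violates the claim. Starting from \eqref{eq:phase1}, the number of wrong bundles thus at least halves in every round, and the output is $S$.

\step{Step 6: running time.} For each test, maintain the number of estimated defective items in it. Also record the bundles of $\cL$ whose windows contain it. A view can then be formed, and an estimate updated, in time $O(\log n)$. The setup, Phase 1 and the first round of Phase 2 cost $O((K+|\cL|)\log n)$.

In later rounds, we need to resolve only the bundles adjacent to one whose estimate has just changed. The number of changes in Phase 2 is at most $\sum_k(|E_k|+|E_{k+1}|)\le2Kn^{-\eta}$. Each causes $O(n^{2\gamma}\log n)$ work. The total time is therefore
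\begin{equation}\label{eq:time}
O\bigl((K+|\cL|)\log n\bigr).
\end{equation}
Taking all bundles as $\cL$ gives time $O(Kn^\gamma\log n)=O(K^{1+\eps})$.

For noiseless tests, we shorten $\cL$ by the binary splitting method of \cite{ps,cn}. Place the bundles at the leaves of $K$ binary trees of depth $h=\lceil\log_2(G/K)\rceil$. For each depth $1,\dots,h$, add $8K$ tests. Assign each node at that depth, with all items below it, to one of these tests at random. This adds $8Kh\le\eps\ms/2$ tests.

Starting from the roots, keep those children of kept nodes whose tests are positive. Every node with a defective item below it is kept. Given the outcomes, every other child is kept independently with probability at most $1/8$. So if at most $4K$ nodes are kept at one depth, the same holds at the next depth with probability $1-e^{-\Omega(K)}$. W.h.p.\ we obtain a valid list with $|\cL|\le4K$ in time $O(Kh)$, and \eqref{eq:time} becomes $O(K\log n)$.
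\end{proof}

\subsection{A Variant for Partial Recovery}
For the recovery criterion of \cite{saffron}, a simpler design with a small table is optimal. We cut the label of an item into short chunks and send each through the classical design for a constant number of defective items \cite{malyutov}. The chunks are matched up by a tag, as in \cite{gacha}.

\begin{theorem}\label{thm:partial}
Fix $W$, and let $K\to\infty$ with $K=o(n)$. With $(1+o(1))K\ln(n/K)/\sC$ tests, one can find in time $O(K\log(n/K))$ a set $\hat S$ with $|\hat S\triangle S|=o(K)$ w.h.p. With $(1+o(1))K\ln n/\sC$ tests and time $O(K\log n)$, one can also ensure that $\hat S\subseteq S$ w.h.p.
\end{theorem}

The first bound is optimal by the usual entropy argument: such recovery forces $m\sC\ge(1-o(1))\ln\binom nK$.

\begin{proof}
Put $N=n/K$. Fix a small $\delta>0$, a large integer $\lambda$, and $p$ with $I(p)=\sC$. Split the items evenly into $\lceil K/\lambda\rceil$ bins, and each bin evenly into $\lambda^4$ classes. The \emph{tag} of an item is the index of its class in its bin. Within its class, identify the item by a label of $T$ chunks of $\beta=\lceil\sqrt{\ln N}\rceil$ bits each, where $T\beta=(1+o(1))\log_2N$.

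Call $r$ \emph{admissible} if $|r-\lambda|\le\delta\lambda$. A bin is \emph{good} if its number $r$ of defective items is admissible and their tags are distinct. By Chebyshev's inequality and a union bound over pairs, a bin is bad with probability $O(1/(\delta^2\lambda))$. By Cauchy--Schwarz, for large $\lambda$,
\begin{equation}\label{eq:bad}
\E[(r+2\lambda)\mathbf 1_{\rm bad}]=O(\sqrt\lambda/\delta)\le\delta\lambda .
\end{equation}

There are $V=\lambda^42^\beta$ pairs (tag, chunk). Put $\sC_\delta=\min_{|x-1|\le\delta}I(p^x)$ and $\ell=\lceil(1+2\delta)\lambda\ln V/\sC_\delta\rceil$. Draw a binary $\ell\times V$ matrix whose entries are independently $0$ with probability $p^{1/\lambda}$. For each bin and each $t\le T$, use a block of $\ell$ tests. An item of the bin joins these according to the column indexed by its tag and its $t$th chunk. In total there are $(1+2\delta+o(1))K\ln N/\sC_\delta$ tests.

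We show that any set $R$ of columns of admissible size is recovered from a block with error probability $e^{-\Omega(\ell)}$. For a set $R'$ of admissible size $r'$, let $(X_1,\dots,X_{r'},Y)$ have the law that the entries of one row in $R'$ and its outcome would have if $R'$ were the true set. Call $R'$ \emph{typical} if the empirical law of the $\ell$ observed tuples is within a small constant $\xi$ of this law. We output the typical set if it is unique, and $\emptyset$ otherwise.

With probability $1-e^{-\Omega(\ell)}$, the set $R$ is typical and no proper subset of it is. The latter holds because outcomes do not have law $W_0$ on the rows where a proper subset vanishes. Suppose next that $R'$ has $j\ge1$ columns outside $R$. These are independent of its other columns and of the outcomes. By the method of types, $R'$ is typical with probability at most
\[
\exp\bigl(-\ell\,[I(X_1,\dots,X_j;Y\mid X_{j+1},\dots,X_{r'})-o_\xi(1)]\bigr),
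\]
where $o_\xi(1)\to0$ as $\xi\to0$. By independence and symmetry, the mutual informations $I(X_i;Y\mid X_{i+1},\dots,X_{r'})$ are nonincreasing in $i$. Their sum is $I(p^{r'/\lambda})$. Hence the information in the exponent is at least $j\sC_\delta/((1+\delta)\lambda)$. There are at most $2^{2\lambda}V^j$ such sets $R'$, so for small $\xi$ the union bound is $e^{-\Omega(\ell)}$.

Tabulate this block decoder, with its outputs sorted by tag. This takes time $e^{O(\sqrt{\ln N})}$. In each bin, decode the $T$ blocks. If all show the same distinct tags, concatenate the chunks of each tag and output the corresponding items. The time is linear in the number of tests. A good bin fails with probability at most $Te^{-\Omega(\ell)}=o(1)$, and any bin outputs at most $2\lambda$ items. By \eqref{eq:bad}, $\E|\hat S\triangle S|\le(\delta+o(1))K$. Letting $\delta\to0$ slowly and applying Markov's inequality proves the first claim.

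For the second claim we use random check strings, as in \cite{saffron}. Append $\lceil\log_2K\rceil$ independent random bits to each label, and use $n$ in place of $N$ when choosing $\beta$ and $T$. Discard a decoded item if its decoded check string is not its own. The strings of non-defective items are independent of the outcomes. So the expected number of false detections that survive is $o(K)/K=o(1)$.
\end{proof}

\section{Robustified Decoding in Order-Optimal Time}\label{sec:robust}
Noise obstructs binary splitting because a few wrong outcomes can hide a branch, and the decoder does not know where to look for it. Our remedy is to first \emph{count} the defective items in each tree. Most trees are then decoded directly. The others are searched with a growing tolerance for errors, in the spirit of sequential decoding \cite{fano}, until the count is reached.

\begin{theorem}\label{thm:robust}
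Fix $W$ and $\theta\in(0,1)$, and let $K=n^{\theta+o(1)}$. There is a random design with $O(K\log n)$ tests from which any fixed set $S$ with $|S|\le K$ is recovered exactly in time $O(K\log n)$ w.h.p. The implied constants depend only on $W$.
\end{theorem}

\begin{proof}
By repeating each test a constant number of times, we may assume that outcomes are binary and that each is wrong with probability at most $1/200$. Let $q=\Theta(\ln^{12}n)$ be a power of $2$. Place the items by a random injection at the leaves of $Kq$ binary trees of depth $h=\lceil\log_2(n/(Kq))\rceil$. If $r_x$ is the number of defective items in tree $x$, then $\Pr(r_x\ge j)\le q^{-j}$. So w.h.p.\ $r_x\le\ln n$ for all $x$.

\step{Step 1: cells.} There are $T=\lceil10\ln n/\ln q\rceil$ independent stages. Cut the address of each leaf within its tree into $T$ chunks of $\log_2q$ bits, padding with zeros. In stage $t$, the \emph{cell} of an item consists of its tree, its $t$th chunk, and a fresh uniform name in $[q]$. There are $Kq^3$ cells. A cell is occupied if it contains a defective item.

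Put $\lambda=\lceil\ln^2q\rceil$. In each stage, assign the cells independently and uniformly to $\lceil K/\lambda\rceil$ bins. Each bin has $\ell=\lceil4\ln q\rceil$ rows of $400\lambda$ tests, and each cell joins one random test in every row of its bin. A cell is \emph{reported} if most of its tests are positive.

A given cell shares its bin with more than $2\lambda$ other occupied cells with probability at most $e^{-\lambda/3}$. Otherwise, each of its tests misrepresents its status with probability at most $1/100$, independently. So it is misclassified with probability at most $e^{-\lambda/3}+2^\ell10^{-\ell}\le q^{-5}$.

A bin has $O(\log^3q)=o(\log n)$ tests. A table of size $n^{o(1)}$ for each bin therefore lists its reported cells. All stages together use $O(TK\log q)=O(K\log n)$ tests. The expected number of false reports is at most $TK/q^2$, so w.h.p.\ there are $O(TK)$ reports. We obtain them, and radix sort them by tree, stage and cell, in time $O(K\log n)$.

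\step{Step 2: counting and confirming.} Condition on a placement with all $r_x\le\ln n$. In one stage, the number of reported cells of tree $x$ differs from $r_x$ with probability at most $r_x^2/q+q^{-3}\le q^{-1/2}$. Similarly, the classification of an item's cell disagrees with the item's status with probability at most $q^{-1/2}$. Any one of these errors occurs in at least half of the stages with probability at most $2^Tq^{-T/4}\le n^{-2}$.

Hence w.h.p.\ the median count over the stages equals $r_x$ for every tree, and a majority vote gives the true status of every item. Assume this from now on. Trees without reports need not be examined. The vote for a given item of a given tree takes time $O(T\log q)=O(\log n)$ by binary search.

If $r_x=1$ and every stage reports exactly one cell of $x$, concatenate the chunks and confirm the resulting item by a vote. This finishes the tree unless one of its cells was misclassified. Averaging also over the placement, the expected number of unfinished trees with $r_x\ge1$ is at most $K/q+KTq^{-3}$. So w.h.p.\ there are at most $K/\sqrt q$ of them.

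\step{Step 3: searching the unfinished trees.} For each depth $1,\dots,h$, add $200K$ tests, and assign each node at that depth to one of them at random. Given the placement, these tests are independent of the stages. W.h.p.\ at most a $1/64$-fraction of the outcomes at each depth are positive. We bound the expected work on this event.

Give a non-root node weight $-1$ if its test is positive and $+1$ otherwise. The search with budget $k$ keeps the root. It keeps another node if its parent is kept and every downward path ending at that node has total weight less than $k$. The largest such weight is updated in constant time per node. Each kept leaf is put to a vote. In an unfinished tree $x$, use budgets $k=1,2,\dots$ until $r_x$ defective items have been confirmed. Budget $h+1$ keeps every node, so the procedure stops with the right answer.

Call a node occupied if a defective item lies at or below it. Along a path of occupied nodes, the weights $\omega$ are independent and satisfy $\E16^{\omega}\le1/16+16/200<1$. Budget $k\ge2$ is used only if some such path has weight at least $k-1$. This event has probability at most $r_xh^216^{1-k}$. It is determined by the outcomes and the assignments of the occupied nodes.

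Given these data, the weights of unoccupied nodes are independent and satisfy $\E8^{-\omega}\le1/8+8/64=1/4$. A node $j$ steps below its last occupied ancestor is thus kept with probability at most $8^k4^{-j}$. There are at most $r_x(h+1)2^j$ such nodes. So the search with budget $k$ has conditional expected cost $O(8^kr_xh\log n)$.

Summing over $k$, the expected cost of a tree is $O(r_x^2h^3\log n)=O(\log^6n)$. For $K/\sqrt q$ trees it is $O(K)$. By Markov's inequality, the cost is $O(K\log n)$ w.h.p.
\end{proof}

\begin{corollary}
In the setting of Theorem~\ref{thm:exact}, decoding time $O(K\log n)$ is achievable for every channel with $(1+\eps)\ms+O(K\log K)$ tests. The constant in the last term depends only on $W$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:robust} to the $G\le K^2$ bundles, treating the occupied ones as defective. Use its output as $\cL$ in \eqref{eq:time}.
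\end{proof}

\section{A Matching Lower Bound for Arbitrary Designs}\label{sec:converse}
\begin{theorem}\label{thm:converse}
Fix $W$ and $\theta,\eps\in(0,1)$, and let $K=n^{\theta+o(1)}$. For every non-adaptive design with $m\le(1-\eps)\ms$ tests and every decoder, $\Pr(\hat S=S)\to0$.
\end{theorem}

A general design may mix pools of different sizes. The following lemma is the reason that this gives no advantage.

\begin{lemma}\label{lem:concave}
The function $J$ is concave on $[0,1]$.
\end{lemma}
\begin{proof}
Put $u=p(1-B(s))$, so that $\psi=-\ln(1-u)$ and $u\le\psi\le u/(1-u)$. Subscripts denote partial derivatives. If $B$ is constant, then $s=1$ is a maximizer in the definition of $\phi(p)$ for all $p$. Otherwise $B''>0$, and the Cauchy--Schwarz inequality $B'^2\le BB''$ gives
\begin{equation}\label{eq:ss}
-\psi_{ss}=\frac{pB''}{1-u}-\frac{p^2B'^2}{(1-u)^2}\ge\frac{p(1-p)B''}{(1-u)^2}>0 .
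\end{equation}
Then $a\psi_s-a'\psi$ is strictly decreasing in $s$. So the maximizer is unique and continuous in $p$, and $\phi$ is continuously differentiable. The values of $a\psi_s-a'\psi$ at $s=0,1$ are analytic in $p$. Hence, outside a set with no accumulation point in $(0,1)$, the maximizer is locally either a fixed endpoint or a smooth interior critical point. It suffices to prove $J''\le0$ in these two cases.

In both cases $a\phi'=\psi_p=u/(p(1-u))$. For a fixed maximizer, $a\phi''=\psi_{pp}=u^2/(p(1-u))^2$. For an interior one, implicit differentiation gives
\[
a\phi''=\psi_{pp}+\frac{(\psi_{ps}-\psi_p\psi_s/\psi)^2}{-\psi_{ss}},\qquad
\psi_{ps}-\frac{\psi_p\psi_s}{\psi}=-\frac{B'\,(1-u/\psi)}{(1-u)^2}.
\]
Use $0\le1-u/\psi\le u$, inequality \eqref{eq:ss}, and $B'^2\le BB''$. In either case we get
\[
ap^2\phi''\le\frac{u^2}{(1-u)^2}\Bigl(1+\frac{pB}{1-p}\Bigr)=\frac{u^2}{(1-u)(1-p)} .
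\]
Therefore
\[
ap^2J''=a\phi-2ap\phi'+ap^2\phi''\ln\frac1p\le\psi-\frac{2u}{1-u}+\frac{u^2\ln(1/p)}{(1-u)(1-p)}.
\]
The first term is at most $u/(1-u)$. So is the last, since $u\ln(1/p)\le p\ln(1/p)\le1-p$.
\end{proof}

We use one standard fact. Let $S'$ arise from $S$ by exchanging a uniform member for a uniform non-member. This Markov chain has spectral gap $n/(K(n-K))\ge1/K$ \cite{ds}. Hence every real function $F$ on $K$-sets satisfies
\begin{equation}\label{eq:poincare}
\Var F(S)\le K\,\E\bigl[(F(S)-F(S'))_+^2\bigr].
\end{equation}
The pruning in Step 1 below follows \cite{opt}, and the use of positive correlation in Step 4 goes back to \cite{aldridge}.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
\step{Step 1: pruning.} A test with more than $(n/K)\ln^2n$ items misses $S$ with probability at most $e^{-\ln^2n}$. The decoder can simulate all such tests by sampling from $W_1$, at a cost of $o(1)$ in success probability. So delete them. Now only $O(n/\ln n)$ items lie in more than $\ln^4n$ tests, and w.h.p.\ $o(K)$ of these are defective. Reveal their status and remove them from all tests. This only helps the decoder, which can redraw from $W_1$ each test that contained a revealed defective item. The remaining defective set is uniform given its size, and $n,K,\ms$ change by factors $1+o(1)$.

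After decreasing $\eps$ and adding empty tests, we may thus assume the following. Each test has at most $2(n/K)\ln^2n$ items, each item lies in at most $2\ln^4n$ tests, and $m=\lfloor(1-\eps)\ms\rfloor$. We may also take the design and the decoder to be deterministic.

Put $\pi=(K-K^{2/3})/n$. For a test $t$ with $n_t\ge1$ items, let $p_t=(1-\pi)^{n_t-1}$, and let $p_t=1$ if $t$ is empty. Test $t$ misses $S$ with probability $p_t+o(1)$, uniformly in $t$. Passing to a subsequence, assume that the average of the $p_t$ tends to some $p\in[0,1]$. By \eqref{eq:mstar}, either $I(p)\le(1-\theta)\Gamma$ or $J(p)\le\Gamma$. Write $P(\mathbf y|S)$ for the law of the outcome vector.

\step{Step 2: the case $I(p)\le(1-\theta)\Gamma$.} Choose a law $Q$ of full support on $\cY$ such that
\[
pD(W_0\|Q)+(1-p)D(W_1\|Q)\le(1+\eps/2)(1-\theta)\Gamma .
\]
By \eqref{eq:poincare}, the number of tests that miss $S$ has variance $O(K\ln^8n)=o(m^2)$. So it is $(p+o(1))m$ w.h.p. Given $S$, the quantity $\ln(P(\mathbf y|S)/Q^m(\mathbf y))$ is a sum of $m$ independent bounded terms. It is therefore at most $\tau=(1-\eps/2)(1-\theta)K\ln n$ w.h.p. The probability that it is at most $\tau$ and $\hat S=S$ is bounded by $\sum_{\mathbf y}e^\tau Q^m(\mathbf y)/\binom nK=o(1)$.

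From now on, assume $J(p)\le\Gamma$.

\step{Step 3: a statistic that is small when decoding succeeds.} Define
\[
X=\sum_{i\in S}\min\left\{1,\ \frac nK\cdot\frac{P(\mathbf y|S\setminus\{i\})}{P(\mathbf y|S)}\right\}.
\]
We may assume that $|\hat S(\mathbf y)|=K$. For each $\mathbf y$, the sets $\hat S(\mathbf y)\setminus\{i\}$ are distinct $(K-1)$-sets. Hence
\begin{equation}\label{eq:small}
\E[X\mathbf 1_{\hat S=S}]\le\frac{n}{K\binom nK}\sum_{\mathbf y}\sum_{i\in\hat S(\mathbf y)}P\bigl(\mathbf y|\hat S(\mathbf y)\setminus\{i\}\bigr)\le\frac{n\binom n{K-1}}{K\binom nK}=1+o(1).
\end{equation}
It remains to show that $X\to\infty$ in probability.

For $i\in S$, let $H_i$ be the number of tests in which $i$ is the only defective item. The $i$th term of $X$ depends only on the outcomes of these tests, and these sets of tests are disjoint. So the terms are independent given $S$, and
\[
\Var(X\mid S)\le\E[X\mid S]=F(S):=\sum_{i\in S}f(H_i),\qquad
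f(k)=\sum_{z\in\cY^k}\min\Bigl\{W_1^k(z),\frac nKW_0^k(z)\Bigr\}.
\]
Here $W_x^k$ is the product law. We have $f(0)=1$. Also $f$ is nonincreasing, because a sum of minima is at most the minimum of the sums.

\step{Step 4: the mean.} By Lemma~\ref{lem:concave}, $\sum_tJ(p_t)\le(1-\eps+o(1))K\ln n$. Call a test small if $n_t\le\sqrt{n/K}$. Only $o(n)$ items lie in small tests. Every other test satisfies $n_t\phi(p_t)\le(1+o(1))(n/K)J(p_t)$. By Markov's inequality, at least $\eps n/3$ items $i$ lie in no small test and satisfy
\begin{equation}\label{eq:weak}
\sum_{t\ni i}\phi(p_t)\le(1-\eps/2)\ln n .
\end{equation}
Fix such an item and condition on $i\in S$. Let $\tilde S$ contain each other item independently with probability $\pi$. We can couple the two sets so that $\tilde S\subseteq S$, except with probability $n^{-\omega(1)}$. Then $H_i\le\tilde H=\sum_{t\ni i}Z_t$, where $Z_t$ indicates that test $t$ misses $\tilde S$. Note that $\E Z_t=p_t$.

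Let $H^\perp$ be a sum of \emph{independent} indicators with the same means. Then $\E g(\tilde H)\ge\E g(H^\perp)$ for every convex $g$ (compare \cite{ddr}). To see this, replace the $Z_t$ by independent copies one at a time. If $Y$ is the sum of the other current terms, then
\[
g(Z_t+Y)=g(Y)+Z_t\bigl(g(Y+1)-g(Y)\bigr).
\]
Both factors of the last product are nonincreasing in $\tilde S$. By Harris's inequality \cite{harris} their covariance is nonnegative, so the replacement does not increase the expectation.

Taking $g(x)=(k+1-x)_+$ gives $(k+1)\Pr(\tilde H\le k)\ge\Pr(H^\perp\le k)$. On the range of these variables, $f$ is a nonnegative combination of the indicators $\mathbf 1_{x\le k}$ with $k\le2\ln^4n$. Hence
\begin{equation}\label{eq:decouple}
\E[f(H_i)\mid i\in S]\ge\frac{\E f(H^\perp)}{1+2\ln^4n}-n^{-\omega(1)}.
\end{equation}

We bound $\E f(H^\perp)$ by tilting, as in \cite{sgb}. For $x\in\{0,1\}$, let $P_x$ be the product law whose coordinate $t\ni i$ equals $*$ with probability $1-p_t$ and is otherwise drawn from $W_x$. Then $\E f(H^\perp)=\sum_z\min\{P_1(z),(n/K)P_0(z)\}$. The common support of $P_0$ and $P_1$ contains the all-$*$ string. On this common support, put
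\[
\Lambda(z)=\ln\frac{KP_1(z)}{nP_0(z)},\qquad
\mu(s)=\ln\sum_zP_1(z)^s\Bigl(\frac nKP_0(z)\Bigr)^{1-s}=(1-s)\ln\frac nK-\sum_{t\ni i}\psi(p_t,s).
\]
Let $s$ minimize $\mu$ on $[0,1]$. Let $\E_s$ and $\Var_s$ refer to the product law proportional to $P_1^sP_0^{1-s}$ on the common support. Then
\[
\E f(H^\perp)=e^{\mu(s)}\,\E_s\min\{e^{(1-s)\Lambda},e^{-s\Lambda}\}.
\]
The mean $\E_s\Lambda=\mu'(s)$ is zero if $0<s<1$, nonnegative if $s=0$, and nonpositive if $s=1$. In each case the minimum above is at least $e^{-|\Lambda-\E_s\Lambda|}$. Jensen's inequality gives
\[
\E f(H^\perp)\ge\exp\bigl(\mu(s)-\sqrt{\Var_s\Lambda}\bigr).
\]
Under the tilted law, coordinate $t$ differs from $*$ with probability at most $p_t$, and its contribution to $\Lambda$ is bounded. Moreover $p_t(1-B(1/2))\le\psi(p_t,1/2)\le\phi(p_t)$. So \eqref{eq:weak} gives $\Var_s\Lambda=O(\ln n)$. It also gives
\[
\mu(s)\ge(1-s)\ln(n/K)-(1-\eps/2)a(s)\ln n\ge(-\theta+\eps\theta/2-o(1))\ln n .
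\]
Combine this with \eqref{eq:decouple} and sum over the items satisfying \eqref{eq:weak}. Each is defective with probability $K/n$, so
\begin{equation}\label{eq:mean}
\E X=\E F\ge n^{\eps\theta/2-o(1)}.
\end{equation}

\step{Step 5: the variance.} For $j\in S$, let $N_j$ consist of $j$ and the defective items that share a test with $j$. With probability $1-n^{-\omega(1)}$, every test has at most $\ln^3n$ defective items. Then $|N_j|\le\nu:=1+2\ln^7n$ for all $j\in S$.

Exchanging $j$ for another item cannot increase $H_i$ for any $i\in S\setminus N_j$. So it lowers $F$ by at most $\sum_{i\in N_j}f(H_i)$. Since $0\le f\le1$ and the relation $i\in N_j$ is symmetric, \eqref{eq:poincare} gives
\[
\Var F\le\E\sum_{j\in S}\Bigl(\sum_{i\in N_j}f(H_i)\Bigr)^2\le\nu^2\,\E F+o(1).
\]
Thus $\Var X\le(\nu^2+1)\E X+o(1)$. By \eqref{eq:mean} and Chebyshev's inequality, $X\ge\E X/2$ w.h.p. Finally, \eqref{eq:small} yields $\Pr(\hat S=S)\le o(1)+(2+o(1))/\E X=o(1)$.
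\end{proof}

\section{Conclusion}
We have shown that $\ms$ is the sharp threshold for exact non-adaptive recovery, for every channel and every sparsity exponent. The optimal number of tests is compatible with decoding time $O(K\log n)$ for partial recovery over any channel, and for noiseless exact recovery.

Two questions remain open. For noisy exact recovery, we obtain the optimal constant in time $O(K^{1+\eps})$ and a larger constant in time $O(K\log n)$, but we do not attain both optima at once. We also do not know whether the polynomial-size tables in Theorem~\ref{thm:exact} can be avoided.

\end{document}
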